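\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\ensuremath{\mathrm{#1}}}
\newcommand{\FIXP}{\cl{FIXP}}
\newcommand{\BU}{\cl{BU}}
\newcommand{\PPAD}{\cl{PPAD}}
\newcommand{\PPA}{\cl{PPA}}
\newcommand{\SOPL}{\cl{SOPL}}
\newcommand{\QBF}{\cl{QBF}}
\newcommand{\DFIXP}{\ensuremath{\mathrm{FIXP}_{\mathrm{disc}}}}
\newcommand{\DBU}{\ensuremath{\mathrm{BU}_{\mathrm{disc}}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\operatorname{E}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{obstacle}{Obstacle}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
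\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\title{PPAD-membership via Exact Fixed Points:\\
Oracles, Algebrization, and Separations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the discrete computational power of exact fixed points in the
presence of an oracle. Consider polynomial-time real-number algorithms that may
repeatedly request an \emph{exact} Brouwer fixed point and compute with the
irrational answers. We prove that, relative to every oracle that can decide
PSPACE, the discrete search problems these algorithms solve are precisely those
in PPAD. In particular, $\FIXP_a=\PPAD$ relative to all such oracles. The same
method identifies the power of exact Borsuk-Ulam points with PPA.

As a consequence, there is an oracle that separates FIXP from BU, and relative
to which exact fixed point computation is not hard for any of PLS, PPA, PPADS
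and PPP. For strong approximation we show that this non-hardness survives
\emph{algebrization}: it holds even when the circuits can evaluate a low-degree
extension of the oracle at arbitrary real points.
\end{abstract}

\section{Introduction}

The equilibria of a game or a market are typically the fixed points of a
continuous map, and there are two ways to ask for one. We may settle for a point
that the map barely moves, which leads to the class PPAD of
Papadimitriou~\cite{Pap94}. Or we may insist on a true fixed point, which leads
to the class FIXP of Etessami and Yannakakis~\cite{EY10}. The discrete version
$\FIXP_a$ of the latter class asks for a rational point \emph{near} a true fixed
point, a so-called strong approximation. Three-player Nash equilibrium is
complete for FIXP, and the OPT-gate of Filos-Ratsikas, Hansen, H{\o}gh and
Hollender~\cite{FHHH} places concave games, stochastic games, envy-free cake
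cutting and general Arrow-Debreu markets in the class.

Much less is known about how hard these problems are. They are at least as hard
as PPAD, and at least as hard as PosSLP, the problem of finding the sign of an
integer given by an arithmetic circuit~\cite{EY10,ABKM09}. Beyond that, little
has been excluded. Since $\FIXP_a$ is not known to lie in TFNP, even the usual
argument that total problems are unlikely to be NP-hard~\cite{MP91} does not
apply. Could an exact equilibrium be used to find a local optimum, a collision,
or a solution to the Borsuk-Ulam problem, which defines the class
BU~\cite{DFMS21}?

For the subclasses of TFNP, the evidence on such questions comes from oracles,
and the oracle relationships between the classical classes are now completely
known~\cite{BCEIP98,BM04,GHJ24}. In this paper we locate FIXP and BU in that
picture.

\subsection{Our Contribution}

We allow the fixed point problem as much power as we can. An algorithm works
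with exact real numbers and has an oracle $A$. It may ask for an exact fixed
point of any continuous map that is itself computed in polynomial time with
real numbers and $A$, and it may use the answer as a parameter of the next map.
Our main result, Theorem~\ref{thm:main}, is the following.
\begin{quote}
\emph{Every discrete search problem solved by such an algorithm is in PPAD,
relative to $A$ and one fixed PSPACE language. With Borsuk-Ulam points in place
of fixed points, it is in PPA.}
\end{quote}
The PSPACE language does not depend on $A$ and cannot query it. It only answers
questions about semialgebraic sets. In this sense the gap between exact and
approximate fixed points is purely one of arithmetic, and exactness gives no
further ability to search an oracle.

The proof does not discretize the domain. It groups the exact fixed points by
the oracle answers on which they depend, and adds up their indices within each
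group. The resulting \emph{index identity} is then turned into an instance of
End-of-Line.

\subsubsection*{Applications to Separations}

In Section~\ref{sec:sep} we draw the following conclusions.
\begin{itemize}
\item[-] \textbf{Exact equals approximate.} We have $\FIXP_a^A=\PPAD^A$ whenever
$A$ can decide PSPACE. Hence, unlike the classical subclasses of TFNP, these two
classes cannot be separated by an oracle without proving
$\cl{P}\neq\cl{PSPACE}$.
\item[-] \textbf{FIXP differs from BU.} Relative to some oracle, exact fixed
points cannot be used even to approximate Borsuk-Ulam points.
\item[-] \textbf{No further hardness.} Relative to the same oracle, exact fixed
points are not hard for PLS, PPA, PPADS or PPP.
\end{itemize}

\subsubsection*{Applications to Algebrization}

A barrier for Boolean oracles is not fully convincing for a class defined by
algebraic circuits. Such a circuit can arithmetize a Boolean computation,
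evaluate it far from the Boolean cube, and detect doubly exponentially small
effects. In Section~\ref{sec:alg} we therefore give the circuits gates for a
low-degree extension of the oracle, in the spirit of Aaronson and
Wigderson~\cite{AW09}.
\begin{quote}
\emph{There is an oracle with a multiquadratic extension relative to which
strong approximation is not hard for PLS, PPA, PPADS or PPP, and so not NP-hard,
even under adaptive reductions.}
\end{quote}
Here each evaluation depends on exponentially many bits of the oracle. We show
that the \emph{expected} index, over a Gaussian choice of the extension, is
nevertheless very close to a low-degree polynomial in those bits.

All of our results are relativized. We do not decide whether $\FIXP_a=\PPAD$
without oracles. Equality would put PosSLP in $\cl{NP}\cap\cl{coNP}$, and
inequality would separate P from PSPACE.

\subsection{Related Work}

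\paragraph{Exact fixed points.}
The class BU is due to Deligkas, Fearnley, Melissourgos and
Spirakis~\cite{DFMS21}, who showed that it contains FIXP. Batziou, Hansen and
H{\o}gh~\cite{BHH21} studied its structure and its strong approximation version.
On the side of upper bounds, the existential theory of the reals was recently
placed in the counting hierarchy~\cite{Mei26,OAI26}. On the side of lower
bounds, B\"urgisser and Jindal~\cite{BJ24} proved PosSLP NP-hard under randomized
reductions, assuming a conjecture on radicals of polynomials. Under that
conjecture, strong approximation would be NP-hard as well.

\paragraph{Black-box total search.}
Oracle separations within TFNP, and their link with Nullstellensatz proofs,
start with Beame et al.~\cite{BCEIP98}. G\"o\"os et al.~\cite{GHJ24} characterized
black-box PPAD by Nullstellensatz proofs with unary coefficients, and PPA
corresponds to proofs over $\mathbb{F}_2$~\cite{GKRS19}. Our
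Lemma~\ref{lem:tokens} is a uniform version of one direction of these
characterizations and is not new in substance. We also use the lower bound
of~\cite{GHJ24} for approximate Nullstellensatz, and their method of reducing
from the OR function.

\paragraph{Oracles for real computation.}
The closest earlier work is that of Hamm, Meijer, Miltzow and
Patro~\cite{HMMP25}, who transfer Boolean oracle separations to the real
polynomial hierarchy by restricting real quantifiers to finite sets. That
method produces short certificates, which is enough to rule out relativizing
proofs of NP-hardness. It does not identify the subclass of TFNP that one lands
in, and it does not treat algebraic oracles. For the latter we adapt a lemma
of~\cite{AW09}. Masking an extension with a random polynomial that vanishes on
the cube is a standard device from zero-knowledge proofs, and our averaging of
indices follows the Kac-Rice method.

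\section{Preliminaries}

\subsection{Degree}

We use the standard properties of the Brouwer degree~\cite{Dei85}. A solution of
$\Psi(x)=\eta$ is \emph{regular} if $\Psi$ is $C^1$ near it and the Jacobian is
nonsingular there. Let $\Psi$ be continuous on the closure of a bounded open
set, with no solution on the boundary. The degree is invariant under homotopies
that keep the boundary free of solutions. If all solutions are regular, it
equals the sum of their \emph{indices} $\sgn\det D\Psi(x)$. By Borsuk's theorem,
a map on a ball that is odd and nonzero on the boundary has odd degree at $0$.

\subsection{The Classes FIXP and BU with Oracles}

A \emph{real machine} is a Turing machine with additional real registers. It has
the constants $0$ and $1$, the operations $+,-,\ast,\div$, and sign tests, all at
unit cost. Its oracle is a set of Boolean strings. This is the model
of~\cite{HMMP25}.

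A \emph{program} consists of the code of a real machine, a clock $T$ written in
unary, and a tuple $y$ of real parameters. With an oracle $B$ it computes a map
$f^B\colon\RR^n\to[0,1]^{n'}$. To make this map total, outputs are truncated to
$[0,1]$, each divisor is tested before use, and a run that meets a zero divisor
or exceeds the clock outputs $0$.

\begin{definition}
Let $A$ be an oracle. A \emph{\FIXP-call} submits a program for which
$f^A\colon\RR^n\to[0,1]^n$ is continuous, and receives some $x$ with $f^A(x)=x$.
A \emph{\BU-call} submits a program for which
$f^A\colon\RR^{n+1}\to[0,1]^n$ is continuous, and receives some $x$ on the unit
sphere $S^n$ with $f^A(x)=f^A(-x)$.
\end{definition}

\begin{definition}
The class $\DFIXP^A$ consists of the search problems with Boolean inputs and
outputs that a polynomial-time real machine solves with oracle $A$ and
\FIXP-calls. The machine must be correct however its calls are answered. The
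class $\DBU^A$ is defined in the same way with \BU-calls.
\end{definition}

These definitions are deliberately generous. Continuity is required only for
the true oracle. Every algebraic circuit is a program, so circuits built with
OPT-gates or other pseudogates~\cite{FHHH} are covered. We write $\FIXP_a^A$ for
the problems that reduce to strongly approximating a fixed point of a program
without real parameters. Clearly $\FIXP_a^A\subseteq\DFIXP^A$.

The class $\PPAD^A$ consists of all search problems that reduce in polynomial
time to End-of-Line, where both the reduction and the circuits may query $A$. We
do not require solutions of the original problem to be verifiable. The class
$\PPA^A$ is defined likewise with undirected graphs. Both are closed under
Turing reductions, relative to every oracle~\cite{BJ12}. The known hardness
proofs for the two-dimensional Brouwer and Tucker problems~\cite{CD09,ABB20} use
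their circuits as black boxes. Interpolating their grid labellings linearly
gives
\begin{equation}\label{eq:easy}
\PPAD^A\subseteq\FIXP_a^A
\qquad\text{and}\qquad
\PPA^A\subseteq\DBU^A .
\end{equation}
We write $A\oplus\QBF$ for the join of $A$ with the PSPACE-complete language of
true quantified Boolean formulas.

\subsection{Real Algebraic Geometry}

Fix a size parameter $L$, and let $\poly$ stand for a polynomial in $L$. A
first-order formula over $\RR$ is \emph{tame} if it has a bounded number of
quantifier blocks, $\poly$ variables, and at most $2^{\poly}$ integer
polynomials, whose degrees and coefficient bit-lengths are at most $2^{\poly}$.
It is \emph{short} if moreover it has length $\poly$ when its polynomials are
written as division-free circuits. A set is tame if a tame formula defines it.

\begin{lemma}[\cite{Ren92,BPR06,BKR86}]\label{lem:qe}
\leavevmode
\begin{enumerate}
\item Every tame formula is equivalent to a quantifier-free tame formula. In
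particular, a finite tame set has at most $2^{\poly}$ points.
\item The truth of a short sentence, and the cardinality of a finite set
defined by a short formula, can be computed in polynomial space.
\end{enumerate}
\end{lemma}

The first part and the decision procedure are the usual bounds for quantifier
elimination. To count, first search for an integer $\gamma$ such that
$x\mapsto\sum_i\gamma^ix_i$ is injective on the set. This property is a short
sentence, and at most $2^{\poly}$ integers fail it. Then apply Renegar's parallel
quantifier elimination to the image of the set, and count the points of the
resulting subset of $\RR$ with the parallel algorithm of~\cite{BKR86}.

The next lemma lets us make ``small and generic'' choices explicitly.

\begin{lemma}\label{lem:point}
Given the tameness bounds, one can construct in polynomial time a circuit for a
point $(s^*,\eta^*)$ with the following property. Let $X$ be a tame set of pairs
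$(s,\eta)$. Suppose that for almost every $s$ in a neighbourhood of $0$, we have
$(s,\eta)\in X$ for almost every $\eta$ in a neighbourhood of $0$, which may
depend on $s$. Then $(s^*,\eta^*)\in X$.
\end{lemma}

\begin{proof}
List the coordinates of $s$ and then those of $\eta$ as $u_1,\dots,u_r$, and put
\[
\Omega_D=\{u : 0<u_1<2^{-D},\ \ 0<u_{i+1}<u_i^D\text{ for all }i<r\}.
\]
Take a nonzero integer polynomial with degree and bit-length at most $d$, and let
$D>d+r\log_2(d+1)+1$. Choose the monomial with the least exponent of $u_r$,
breaking ties by $u_{r-1}$, and so on. On $\Omega_D$ every other monomial is
smaller than this one by a factor of at least $2^{D}$. So the polynomial has
constant sign on $\Omega_D$.

By Lemma~\ref{lem:qe} there is thus a power of two $D=2^{\poly}$, depending only
on the bounds, such that $\Omega_D$ is contained in $X$ or disjoint from it. The
projection of $\Omega_D$ to the $s$-coordinates is open and accumulates at $0$,
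and so does each of its nonempty fibres. By hypothesis, $\Omega_D$ therefore
meets $X$. The point $u_i=2^{-(2D)^i}$ lies in $\Omega_D$ and is computed by
repeated squaring.
\end{proof}

\section{The Index Identity}\label{sec:main}

In this section we prove our main theorem.

\begin{theorem}\label{thm:main}
For every oracle $A$,
\[
\DFIXP^A\subseteq\PPAD^{A\oplus\QBF}
\qquad\text{and}\qquad
\DBU^A\subseteq\PPA^{A\oplus\QBF}.
\]
\end{theorem}

\subsection{A motivating example: maps of the interval}

Let $K$ be exponentially large. Let $a_0=1$ and $a_K=0$, and let the bits
$a_1,\dots,a_{K-1}$ come from the oracle. Consider a map of $[0,1]$ that moves
the point $z/K$ to the right if $a_z=1$ and to the left if $a_z=0$. Between
$z/K$ and $(z+1)/K$, let it be a polynomial that depends only on $z$, $a_z$ and
$a_{z+1}$. This polynomial may have exponential degree and stay doubly
exponentially close to the identity, so its fixed points can be hard to locate.
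If they are regular, however, their indices add up to $a_z-a_{z+1}$. Summing
over $z$ gives
\[
\sum_{z}\Big([a_z=1,\,a_{z+1}=0]-[a_z=0,\,a_{z+1}=1]\Big)=1 .
\]
The identity holds for all oracles, and each term reads two bits. A nonzero term
tells us which polynomial has an exact fixed point, and after that the oracle is
no longer needed. We will construct such an identity in general. There are three
difficulties.

\begin{obstacle}
A grid fine enough to locate exact fixed points has doubly exponentially many
cells. It yields an End-of-Line instance with exponentially long vertex names,
which does not prove membership in PPAD.
\end{obstacle}

\begin{obstacle}
The identity has to hold for all oracles, but the program need only be
continuous for the true one.
\end{obstacle}

\begin{obstacle}
The answers to calls are irrational and are fed into later calls. Their
descriptions must not grow by a constant factor in each round.
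\end{obstacle}

We meet the first by counting exact solutions, of which there are only singly
exponentially many regular ones. We meet the second by averaging over shifts,
and the third by discarding all perturbations before answering a call.

\subsection{From index identities to End-of-Line}

A \emph{partial assignment} $\sigma$ prescribes the answers to some oracle
queries. We write $B\models\sigma$ if $B$ gives these answers.

\begin{lemma}\label{lem:tokens}
Suppose that from an input and a string $\tau$ of polynomial length one can
compute, in polynomial space, a partial assignment $\sigma_\tau$ and an integer
$c_\tau$, both of polynomial length. If
\begin{equation}\label{eq:identity}
\sum_\tau c_\tau\,[B\models\sigma_\tau]=1\qquad\text{for every oracle }B,
\end{equation}
then finding $\tau$ with $c_\tau\neq0$ and $A\models\sigma_\tau$ is in
$\PPAD^{A\oplus\QBF}$. If \eqref{eq:identity} holds modulo $2$, the same problem
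is in $\PPA^{A\oplus\QBF}$.
\end{lemma}

\begin{proof}
Let $O_\tau$ and $Z_\tau$ be the sets of strings to which $\sigma_\tau$ assigns
$1$ and $0$. Writing $B_z$ for the answer to the query $z$, we have
\[
[B\models\sigma_\tau]=\sum_{U\subseteq Z_\tau}(-1)^{|U|}
\prod_{z\in O_\tau\cup U}B_z .
\]
A \emph{token} is a triple $(\tau,i,U)$ with $1\le i\le|c_\tau|$ and
$U\subseteq Z_\tau$. Its \emph{sign} is $(-1)^{|U|}\sgn c_\tau$, and its
\emph{monomial} is the set $O_\tau\cup U$. Tokens have polynomial length.

Multilinear representations are unique. So by \eqref{eq:identity}, each nonempty
monomial has equally many positive and negative tokens, and the empty monomial
has one extra positive token. For each monomial, draw an edge from its $j$-th
negative token to its $j$-th positive token, in lexicographic order. These
edges, and the one token $t_0$ left over, are computable in polynomial space
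without $A$.

Now keep only the tokens whose monomial is contained in $A$. This keeps $t_0$,
and it keeps both ends or neither end of each edge. Call a kept token
\emph{final} if $A\models\sigma_\tau$. For a kept token that is not final, we have
$O_\tau\subseteq A$, and hence $Z_\tau\cap A\neq\emptyset$. Toggling the least
element of $Z_\tau\cap A$ in $U$ gives another kept token, of the opposite sign.
This pairs up the non-final tokens. Draw an edge from the positive to the
negative token of each pair.

All in-degrees and out-degrees are at most one, and neighbours are computable in
polynomial time with $A\oplus\QBF$. If $t_0$ is final, we are done. Otherwise it
is a source, and every other end of a line is a final token.

Modulo $2$, take one copy of each $\tau$ with $c_\tau$ odd, ignore signs and
directions, and join consecutive tokens of each monomial in pairs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for FIXP}

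\paragraph{High-level idea.}
We simulate the machine and keep its real numbers in symbolic form. A
\emph{name} for a real tuple $y$ is a short formula $\Phi$ whose only solution is
$y$. The main task is to answer one call whose parameters $y$ have a name. We
smooth the program so that it is continuous for every oracle, perturb it so that
all fixed points are regular, and apply Lemma~\ref{lem:tokens} to their indices.
The solution identifies a branch of the program that carries an exact fixed
point of the \emph{unperturbed} map.

\paragraph{Notation.}
Fix the call, and let $L$ be the total length of its code, its clock $T$ and the
name $\Phi$. A \emph{branch} $\beta$ lists the outcomes of the sign tests and
oracle queries in a complete run, with repeated queries answered consistently.
There are $2^{O(T)}$ branches. Each determines the sequence of operations and a
partial assignment $\sigma_\beta$.

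By keeping numerators and denominators apart, we write every real value along
$\beta$ as a quotient of two integer polynomials in $(x,y)$ with division-free
circuits of polynomial size. Let $f_\beta$ be the resulting output. Let
$D_\beta$ be the set of inputs $x$ for which the tests have the listed outcomes.
For each oracle $B$, the sets $D_\beta$ with $B\models\sigma_\beta$ partition
$\RR^n$.

Let $\pi_\beta$ be the product of the squares of those numerators and
denominators that, at the given $y$, are not identically zero in $x$. By
Lemma~\ref{lem:qe}, we can find a circuit for $\pi_\beta$ in polynomial space.
Put
\[
R_\beta=\{x\in D_\beta:\pi_\beta(x)\neq0\},
\qquad
W=\bigcup_\beta\{x:\pi_\beta(x)=0\}.
\]
The union is over all branches, so $W$ does not depend on the oracle. It has
dimension less than $n$.

Finally, let $X_\beta$ be the set of points $x$ such that $(x,x)$ lies in the
closure of the graph of $f_\beta$ over $R_\beta$. This set is compact.

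\begin{claim}\label{clm:X}
If $A\models\sigma_\beta$, then every point of $X_\beta$ is a fixed point of
$f^A$. Moreover, there is $\delta>0$ such that, for every $\beta$, if
$\|x-f_\beta(x)\|\le\delta$ for some $x\in R_\beta$, then $X_\beta\neq\emptyset$.
\end{claim}

\begin{proof}
The first statement holds because $f^A$ is continuous and equals $f_\beta$ on
$R_\beta$. For the second, suppose $\|x-f_\beta(x)\|$ has infimum $0$ on
$R_\beta$. A minimizing sequence is bounded, as $f_\beta$ takes values in
$[0,1]^n$ there, and any of its limit points lies in $X_\beta$. So the infimum is
positive whenever $X_\beta$ is empty, and there are finitely many branches.
\end{proof}

\paragraph{Construction of the continuous map.}
For an oracle $B$, set $w^B(x)=\pi_\beta(x)$, where $\beta$ is the branch taken
on input $x$.

\begin{claim}\label{clm:cont}
For every $B$, the maps $w^B$ and $w^Bf^B$ are continuous, and $w^B$ is positive
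outside $W$.
\end{claim}

\begin{proof}
On a connected component of $\{\pi_\beta\neq0\}$, every polynomial along $\beta$
has constant sign. Hence $R_\beta$ is a union of such components. So it is open,
and $\pi_\beta$ vanishes on its boundary. Therefore $w^B$ is continuous, being a
polynomial on each of finitely many disjoint open sets, tending to $0$ at their
boundaries, and equal to $0$ elsewhere. The map $f^B$ is bounded, and it is
continuous wherever $w^B\neq0$. Positivity is immediate.
\end{proof}

For shifts $s=(s_0,\dots,s_n)$ with $s_j\in\RR^n$, define
\[
G^B(x)=\frac{\sum_{j=0}^n w^B(x+s_j)\,f^B(x+s_j)}{\sum_{j=0}^n w^B(x+s_j)},
\qquad
W_s=\bigcup_{j=0}^n(W-s_j).
\]
For a tuple $\tau=(\beta_0,\dots,\beta_n)$ of mutually consistent branches, put
$\sigma_\tau=\bigcup_j\sigma_{\beta_j}$ and $R_\tau=\bigcap_j(R_{\beta_j}-s_j)$.
On the open set $R_\tau$, the map $G^B$ equals one rational map $G_\tau$ for all
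$B\models\sigma_\tau$.

\begin{claim}\label{clm:good}
The point $(s,\eta)=(s^*,\eta^*)$ of Lemma~\ref{lem:point}, with
$\eta\in\RR^n$, satisfies the following.
\begin{enumerate}
\item[(a)] No $x$ has $x+s_j\in W$ for all $j$. Hence
$G^B\colon\RR^n\to[0,1]^n$ is continuous for every $B$.
\item[(b)] $\|\eta\|_\infty<1$, and for every $B$, all solutions of
$x-G^B(x)=\eta$ lie outside $W_s$ and are regular.
\item[(c)] If $A\models\sigma_\tau$ and $R_\tau$ contains a solution of
$x-G_\tau(x)=\eta$, then $X_{\beta_0}\neq\emptyset$.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $B$. The three conditions can be written as
$\exists y\,(\Phi(y)\wedge\forall x\,\psi)$, where $\psi$ is quantifier-free and
ranges over the $2^{\poly}$ tuples of branches. So they define a tame set, with
bounds that depend only on $L$. It remains to check the hypothesis of
Lemma~\ref{lem:point}.

The pairs $(x,s)$ with $x+s_j\in W$ for all $j$ form a set of dimension at most
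$n+(n+1)(n-1)<n(n+1)$. So (a) holds for almost every $s$. For such an $s$, the
image of $W_s$ under the semialgebraic map $x\mapsto x-G^B(x)$ has dimension less
than $n$, and the map is smooth outside $W_s$. By Sard's theorem, (b) holds for
almost every small $\eta$.

For (c), note that a solution $x$ lies in $(-1,2)^n$, and that $G^A(x)$ is a
convex combination of the values $f^A(x+s_j)$. The map $f^A$ is uniformly
continuous on bounded sets. So for all small $s$ and $\eta$, the point
$x'=x+s_0\in R_{\beta_0}$ has $\|x'-f_{\beta_0}(x')\|\le\delta$. Now apply
Claim~\ref{clm:X}.
\end{proof}

\paragraph{The identity.}
With $(s,\eta)$ as in Claim~\ref{clm:good}, let $c_\tau$ be the sum of the
indices of the regular solutions of $x-G_\tau(x)=\eta$ in $R_\tau$. This number
does not depend on any oracle. Regular solutions are isolated, so there are
finitely many. Derivatives and determinants have circuits of polynomial size,
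so the solutions of each index are defined by a short formula. By
Lemma~\ref{lem:qe}, $|c_\tau|\le2^{\poly}$ and $c_\tau$ is computable in
polynomial space.

For any $B$ and $t\in[0,1]$, all solutions of $x-tG^B(x)=\eta$ lie in
$(-1,2)^n$. The degree is therefore $1$ at $t=1$, as it is at $t=0$. By (b), each
solution at $t=1$ is regular and lies in exactly one $R_\tau$ with
$B\models\sigma_\tau$. This proves \eqref{eq:identity}.

By Lemma~\ref{lem:tokens} and (c), one End-of-Line instance relative to
$A\oplus\QBF$ now gives us a branch $\beta$ with $A\models\sigma_\beta$ and
$X_\beta\neq\emptyset$.

\paragraph{Simulating the machine.}
We answer the call with the lexicographically least point $x$ of $X_\beta$. By
Claim~\ref{clm:X}, it is an exact fixed point of $f^A$. Given $y$, it is defined
by a formula $\Theta(y,x)$ with a fixed number of quantifier blocks. This formula
mentions neither $\Phi$ nor $(s,\eta)$, so its length is polynomial in the code
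and the clock alone. The conjunction $\Phi(y)\wedge\Theta(y,x)$ is a name for
$(y,x)$.

Throughout the simulation, let $y$ be the tuple of all answers received so far.
Its name is a conjunction of polynomially many formulas $\Theta$ with the same
quantifier pattern, and is thus short. Each register holds a quotient of two
circuits in $y$, of size linear in the running time. Sign tests are short
sentences, which \QBF{} decides. When the machine makes a call, we prepend the
circuits for its parameters to its program and proceed as above. Every call
receives a legitimate answer, so the final output is correct. This is a Turing
reduction to End-of-Line relative to $A\oplus\QBF$, and closure under Turing
reductions completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main} for BU}

Now the program has $n+1$ inputs. Define $W$, $W_s$ and $G^B$ as before, with
$n+2$ shifts. For an $n\times(n+1)$ matrix $\eta$, consider the odd continuous
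map
\[
\Psi^B(x)=G^B(x)-G^B(-x)-\eta x,\qquad x\in S^n .
\]
Let $W'$ consist of the points $x\in S^n$ with $x\in W_s$, or $-x\in W_s$, or
$x_{n+1}=0$. The pairs $(x,s_j)$ with $x\in S^n$ and $x+s_j\in W$ form a set of
dimension at most $2n$, while $s_j$ ranges over $\RR^{n+1}$. So $\dim W'\le n-1$
for almost every $s$.

For each $x\in S^n$, the equation $\Psi^B(x)=0$ imposes $n$ independent linear
conditions on $\eta$. Hence for almost every $\eta$ there is no zero in $W'$, and
by parametric transversality all zeros are regular. Borsuk's theorem, applied to
the upper hemisphere, shows that the number of zeros with $x_{n+1}>0$ is odd.

Let $\tau$ list the branches taken at the $2n+4$ points $\pm x+s_j$. Let $c_\tau$
count the regular zeros with $x_{n+1}>0$ in the corresponding region. Then
\eqref{eq:identity} holds modulo $2$.

In place of $X_\beta$, use the compact set $X_{\beta,\beta'}$ of points
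$x\in S^n$ for which there are $x'\in R_\beta$ and $x''\in R_{\beta'}$ making
$\|x'-x\|$, $\|x''+x\|$ and $\|f_\beta(x')-f_{\beta'}(x'')\|$ simultaneously
arbitrarily small. If $A$ is consistent with both branches, each such $x$ has
$f^A(x)=f^A(-x)$. The compactness arguments of Claims~\ref{clm:X}
and~\ref{clm:good}(c) show that, for small $s$ and $\eta$, a zero $x$ of $\Psi^A$
forces $X_{\beta,\beta'}\neq\emptyset$ for the branches taken at $x+s_0$ and
$-x+s_0$.

The conditions that we need on $(s,\eta)$ are again tame, so
Lemma~\ref{lem:point} supplies an explicit choice. We finish as before, using the
second part of Lemma~\ref{lem:tokens}. \qed

\section{Applications to Separations}\label{sec:sep}

Combining Theorem~\ref{thm:main} with \eqref{eq:easy} gives exact
characterizations.

\begin{corollary}\label{cor:equal}
If $\QBF\in\cl{P}^A$, then $\PPAD^A=\FIXP_a^A=\DFIXP^A$ and $\PPA^A=\DBU^A$. In
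particular, if $\cl{P}=\cl{PSPACE}$, these equalities hold for every oracle.
\end{corollary}

Lower bounds against PPAD and PPA now transfer to the exact classes. Recall that
\SOPL, the class of the Sink-of-Potential-Line problem, is contained in PLS,
PPADS and PPP relative to every oracle~\cite{GHJ24}.

\begin{corollary}\label{cor:sep}
There is an oracle $A$ such that $\PPA^A\not\subseteq\DFIXP^A$ and
$\SOPL^A\not\subseteq\DBU^A$. Relative to $A$:
\begin{enumerate}
\item no polynomial-time real machine with \FIXP-calls computes, or strongly
approximates, Borsuk-Ulam points;
\item exact fixed points are not hard for any of PLS, PPA, PPADS and PPP;
\item exact Borsuk-Ulam points are not hard for any of PLS, PPADS and PPP.
\end{enumerate}
\end{corollary}

\begin{proof}
In the decision tree model, PPA is not contained in PPAD~\cite{BCEIP98}, and
\SOPL{} is not contained in PPA~\cite{GHJ24}. These lower bounds hold against
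non-uniform reductions, so they are unaffected by a fixed auxiliary oracle. The
usual diagonalization therefore gives $A=A'\oplus\QBF$ with
$\PPA^A\not\subseteq\PPAD^A$ and $\SOPL^A\not\subseteq\PPA^A$. Now apply
Corollary~\ref{cor:equal}, together with $\PPAD^A\subseteq\PPA^A$. For the first
item, note that the second inclusion in \eqref{eq:easy} needs only a strong
approximation.
\end{proof}

\section{Applications to Algebrization}\label{sec:alg}

An \emph{extension} of an oracle $A$ is a family
$\widetilde A=(\widetilde A_m)_{m\ge1}$, where $\widetilde A_m$ is a polynomial in
$m$ variables that agrees with $A$ on $\{0,1\}^m$. It is \emph{multiquadratic} if
every variable has degree at most $2$.

\paragraph{Computational problem.}
An instance consists of a circuit with $n$ inputs and $n$ outputs, and an
accuracy $\eps=2^{-e}$ with $e$ in unary. The circuit uses rational constants,
the gates $+,-,\ast,\max,\min$, and gates for the polynomials $\widetilde A_m$.
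Its outputs are truncated to $[0,1]$. A \emph{valid answer} is a point of the
grid $[0,1]^n\cap\eps\mathbb{Z}^n$ within $\ell_\infty$-distance $\eps$ of an
exact fixed point. Without oracle gates this is the defining problem of
$\FIXP_a$, for which division gates are not needed~\cite{EY10}.

A \emph{reduction} is a polynomial-time Turing machine that makes adaptive calls
to this problem and is correct for all valid answers. It needs no other access to
the oracle, since a call with a constant map reads a bit of $A$. A call with the
map $x\mapsto x+v$ also finds the sign of any nonzero number $v$ computed by a
circuit, as in PosSLP.

\begin{theorem}\label{thm:alg}
There is an oracle $A$ with a multiquadratic extension $\widetilde A$, whose
coefficients are rational and of absolute value $2^{O(m)}$, such that some problem
in $\SOPL^A$ and some problem in $\PPA^A$ have no reduction to strong
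approximation with $\widetilde A$-gates.
\end{theorem}

\begin{remark}
The bound on the coefficients means that $\widetilde A_m$ is $2^{O(m)}$-Lipschitz
on the unit cube. We do not bound their denominators. In this respect the theorem
is weaker than a barrier for the integer extensions of~\cite{AW09}.
\end{remark}

\subsection{Signed distributions}

Consider a search problem whose instance is a string $a\in\{0,1\}^{2^m}$, and
whose solutions can be verified with $\poly(m)$ queries to $a$. A \emph{signed
distribution of degree $D$} for the problem is a family of real polynomials
$Q_o$ of degree at most $D$, one for each possible output $o$, such that for
every $a$,
\[
Q_o(a)=0\ \text{ unless $o$ solves $a$},
\qquad\text{and}\qquad
\Big|\sum_oQ_o(a)-1\Big|\le\tfrac15 .
\]
We use two problems. The first is Sink-of-Potential-Line on a grid of side
$2^{\lfloor m/3\rfloor}$. The second is Lonely, which is in PPA. Here each of
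$2r+1=2^{\lfloor m/2\rfloor}-1$ nodes points to a node, and a solution is a node
that does not belong to a pair of distinct nodes pointing to each other.

\begin{lemma}\label{lem:lb}
Every signed distribution for either problem has degree $2^{\Omega(m)}$.
\end{lemma}

\begin{proof}
G\"o\"os et al.~\cite{GHJ24} consider the clauses stating that an instance of
Sink-of-Potential-Line of side $k$ has no solution. They prove that any
polynomial combination of the corresponding clause polynomials that lies in
$[\frac12,\frac32]$ on all Boolean inputs has degree $k^{\Omega(1)}$. Multiplying
each $Q_o$ by the indicator that $o$ is a solution, expanded over the leaves of
its verifier, gives such a combination.

For Lonely, take $x\in\{0,1\}^r$ and a permutation $\gamma$ of the nodes
$0,\dots,2r$. In the instance $a^{\gamma,x}$, the node $\gamma(0)$ points to
itself. The nodes $\gamma(2i-1)$ and $\gamma(2i)$ point to each other if $x_i=0$,
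and to themselves if $x_i=1$. Each bit of the instance has degree at most one in
$x$. There are $1+2|x|$ solutions. For uniform $\gamma$, conditioned on the
instance, $\gamma(0)$ is uniform among them. Therefore
\[
q(x)=\E_\gamma\,Q_{\gamma(0)}(a^{\gamma,x})
\]
lies in $[\frac45,\frac65]$ at $x=0$ and in $[0,\frac25]$ elsewhere. A polynomial
with this property has degree $\Omega(\sqrt r)$~\cite{NS94}.
\end{proof}

\subsection{Masking the oracle}

Give polynomials in $m$ variables the Euclidean norm of their coefficient
vectors. Let $\mathcal I$ be the space of multiquadratic polynomials that vanish
on $\{0,1\}^m$. For $z\in\{0,1\}^m$, let $\delta_z$ be the multilinear indicator
of $z$, and put $\hat a=\sum_za_z\delta_z$. For each $N\in\mathcal I$, the
polynomial $\hat a+N$ extends $a$.

The \emph{jet} of a polynomial at a point consists of its value and gradient
there. The next lemma is a version of a lemma of~\cite{AW09}, with gradients and
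a bound on the norm.

\begin{lemma}\label{lem:jet}
Let $q_1,\dots,q_k\in\RR^m$, and suppose $k(m+1)\le2^m-2$. There is a set
$S\subseteq\{0,1\}^m$ with $|S|\le k(m+1)$ such that, for every $z\notin S$, some
$e_z\in\mathcal I$ with $\|e_z\|\le8^m$ has the same jets as $\delta_z$ at
$q_1,\dots,q_k$. The set $S$ and the polynomials $e_z$ can be chosen as
measurable functions of the points.
\end{lemma}

\begin{proof}
Form the matrix whose column $z$ lists the jets of $\delta_z$ at the points. It
has $k(m+1)$ rows. Among all bases of its column space consisting of columns,
let $S$ be the first that spans the largest volume. By Cramer's rule, each column
$z\notin S$ is a combination of the columns $v\in S$ with coefficients
$|\alpha_{zv}|\le1$.

The polynomial $\ell_z=\delta_z-\sum_{v\in S}\alpha_{zv}\delta_v$ has zero jets
at the points, and $\ell_z(z)=1$. So $\ell_z\delta_z$ is multiquadratic, has zero
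jets at the points, and agrees with $\delta_z$ on the cube. Put
$e_z=\delta_z-\ell_z\delta_z$. The coefficients of each $\delta_v$ have absolute
sum at most $2^m$. Hence $\|e_z\|\le2^m+(|S|+1)4^m\le8^m$.
\end{proof}

\begin{proposition}\label{prop:signed}
Fix a clocked polynomial-time machine $M$ and a search problem as above. Let $m$
be large, and fix multiquadratic polynomials $\widetilde A_{m'}$ for all
$m'\neq m$. Put $\lambda=64^m$. Suppose that, on input $1^m$, the machine solves
$a$ for all valid answers whenever $\widetilde A_m=\hat a+N$, for every $a$ and
every rational $N\in\mathcal I$ with $\|N\|\le2\cdot3^{m/2}\lambda$. Then the
problem has a signed distribution of degree $\poly(m)$. Neither this polynomial
nor the threshold for $m$ depends on the polynomials $\widetilde A_{m'}$.
\end{proposition}

\begin{proof}
Write $p$ for the polynomial used in the gates of arity $m$.

\smallskip\noindent\emph{The index of an answer.}
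Consider one call, whose circuit has input $x$ and $k$ gates for $p$. Introduce
a new variable $q_j\in\RR^m$ for the input of the $j$-th such gate, in topological
order, and put $u=(x,q_1,\dots,q_k)$. Define
\[
\Psi_p(u)=\big(x-F_0,\ q_1-F_1,\ \dots,\ q_k-F_k\big).
\]
Here $F_0\in[0,1]^n$ is the output of the circuit, and $F_j$ is the input that it
feeds to the $j$-th gate, both computed with $p(q_i)$ as the output of gate $i$.
Thus $F_j$ depends only on $x$ and $p(q_1),\dots,p(q_{j-1})$ for $j\ge1$.

The zeros of $\Psi_p$ correspond to the fixed points of the circuit. If
$\Psi_p(u)$ is bounded, then so are $x,q_1,q_2,\dots$ in turn. This remains true,
uniformly, when all $F_j$ are multiplied by $t\in[0,1]$. So $\Psi_p$ is proper and
has degree $1$. It is piecewise polynomial, with $2^{\poly(m)}$ pieces of degree
$2^{\poly(m)}$ in $\poly(m)$ variables. By B\'ezout's theorem, almost every value
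has at most $2^{\poly(m)}$ preimages, whatever the coefficients are.

For a grid point $b$, let $K_b$ be the set of those $u$ for which $b$ is the
nearest grid point to $x$, with ties broken in a fixed way. Let $\rho$ be the
uniform probability density on the ball of radius $\theta$ around $0$, and define
\[
J_b(p)=\int_{K_b}\rho(\Psi_p(u))\,\det D\Psi_p(u)\,du .
\]
By the area formula, this is the average over $\eta\sim\rho$ of the sum of the
indices of the solutions of $\Psi_p=\eta$ in $K_b$. Hence $\sum_bJ_b(p)=1$, and
the integral of the absolute value of the integrand is at most $2^{\poly(m)}$. If
$b$ is not a valid answer, the closure of $K_b$ contains no zero of $\Psi_p$. By
properness, $J_b(p)=0$ for all sufficiently small $\theta$ in that case.

\smallskip\noindent\emph{Transcripts.}
A \emph{transcript} $\pi$ is a complete sequence of grid answers to the calls of
$M$, valid or not. It determines all the calls and an output $o(\pi)$. There are
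$2^{\poly(m)}$ transcripts. Let $J_\pi(p)$ be the product of the numbers $J_b(p)$
along $\pi$. Summing over the last answer first gives
\begin{equation}\label{eq:one}
\sum_\pi J_\pi(p)=1 .
\end{equation}
Collecting the variables of all calls into one vector $u$, we can write
$J_\pi(p)=\int\varphi_{\pi,u}(p)\,du$, where
\begin{equation}\label{eq:abs}
\int|\varphi_{\pi,u}(p)|\,du\le2^{\poly(m)}
\qquad\text{uniformly in $p$ and $\theta$.}
\end{equation}
We evaluate derivatives of $\max$ and $\min$ gates with a fixed rule for ties,
which does not affect the integrals. For fixed $u$, the number
$\varphi_{\pi,u}(p)$ then depends only on the jets of $p$ at the $\poly(m)$ points
$q_j$ in $u$.

\smallskip\noindent\emph{Wrong transcripts contribute little.}
Let $N$ be a centred Gaussian vector in $\mathcal I$ with covariance
$\lambda^2I$. Since $\dim\mathcal I\le3^m$, it lies outside the ball in the
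hypothesis with probability at most $\exp(-3^m/2)$.

Call $\pi$ \emph{wrong for $a$} if $o(\pi)$ does not solve $a$. For such a $\pi$,
the set of $N$ for which all answers in $\pi$ are valid for $\hat a+N$ is
semialgebraic. By hypothesis it has no rational point in the ball, so it meets
the ball in a null set. Thus $J_\pi(\hat a+N)\to0$ as $\theta\to0$, for almost
every $N$ in the ball. By \eqref{eq:abs} and dominated convergence, we can fix
$\theta$ so that, for every $a$,
\begin{equation}\label{eq:wrong}
\sum_{\pi\text{ wrong for }a}\big|\E\,J_\pi(\hat a+N)\big|\le\tfrac1{10}.
\end{equation}

\smallskip\noindent\emph{Expected indices are almost low-degree.}
Fix $\pi$ and $u$, and apply Lemma~\ref{lem:jet} to the points in $u$. Put
\[
\hat a_S=\sum_{z\in S}a_z\delta_z,
\qquad
h=\sum_{z\notin S}a_ze_z\in\mathcal I .
\]
Then $\|h\|\le16^m$, and $\hat a$ has the same jets as $\hat a_S+h$ at these
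points. Translating the Gaussian density by $h$ gives
\[
\E\,\varphi_{\pi,u}(\hat a+N)
=\E\big[\varphi_{\pi,u}(\hat a_S+N)\,e^{Y}\big],
\qquad
Y=\frac{\langle h,N\rangle}{\lambda^2}-\frac{\|h\|^2}{2\lambda^2}.
\]
The exponent $Y$ is a quadratic polynomial in $a$. It satisfies
$|Y|\le\bar Y:=1+4^{-m}\|N\|/\lambda$, a bound that depends on neither $u$ nor
$a$. Gaussian concentration gives $\E\,e^{3\bar Y}\le e^4$ for large $m$. Define
\[
P_\pi(a)=\int\E\Big[\varphi_{\pi,u}(\hat a_S+N)\sum_{i=0}^d\frac{Y^i}{i!}\Big]\,du .
\]
The first factor depends on only $|S|\le\poly(m)$ bits of $a$. So $P_\pi$ is a
polynomial of degree at most $2d+\poly(m)$ on Boolean inputs.

The Taylor remainder is at most
$|Y|^{d+1}e^{|Y|}/(d+1)!\le2^{-d}e^{3\bar Y}$. The set $S$ varies with $u$, but it
takes only $2^{\poly(m)}$ values. Applying \eqref{eq:abs} to each of them, we get
\[
\sum_\pi\big|P_\pi(a)-\E\,J_\pi(\hat a+N)\big|
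\le2^{\poly(m)}\,2^{-d}\,\E\,e^{3\bar Y}\le\tfrac1{10}
\]
for a suitable $d=\poly(m)$. Finally, set
\[
Q_o(a)=[o\text{ solves }a]\sum_{\pi:\,o(\pi)=o}P_\pi(a).
\]
These polynomials have degree $\poly(m)$. By \eqref{eq:one}, \eqref{eq:wrong} and
the last estimate, their sum is within $\frac15$ of $1$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:alg}}

Let the oracle strings of length $m$ encode an instance of
Sink-of-Potential-Line when $m$ is even, and of Lonely when $m$ is odd. On inputs
$1^m$ of the respective parity, this defines a problem in $\SOPL^A$ and a problem
in $\PPA^A$.

We treat the pairs consisting of a clocked machine and one of the two problems
in turn. For each pair, choose a large $m$ of the right parity, beyond all
arities fixed so far. Set $\widetilde A_{m'}=0$ for every other unfixed arity $m'$
up to the larger of $m$ and the running time on $1^m$. By Lemma~\ref{lem:lb}, the
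conclusion of Proposition~\ref{prop:signed} is false. Hence there are $a$ and a
rational $N\in\mathcal I$, with $\|N\|\le2^{O(m)}$, such that the machine fails
for some valid answers when $\widetilde A_m=\hat a+N$. Fix this choice. Later
stages change only arities that this run cannot use. Let $A$ be the restriction
of $\widetilde A$ to Boolean points. \qed

\section{Conclusion and Future Work}

We have shown that, once an oracle takes care of real algebraic geometry, exact
fixed points solve the same discrete problems as approximate ones. So a proof
that strong approximation is hard for PLS, PPA, PPADS, PPP or NP cannot treat
Boolean circuits as black boxes. Nor can it be valid for all low-degree
extensions of them.

The main open question is how much of the PSPACE oracle is necessary. If it could
be replaced by PosSLP, the two known sources of hardness for exact equilibria
would be the only ones. It would also be good to prove Theorem~\ref{thm:alg} for
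integer extensions of polynomial bit-length, and to extend it to BU. The latter
needs a different argument, since indices modulo $2$ cannot be averaged.

\end{document}
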